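\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amssymb}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\Bbbk}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\begin{document}

\title[Nullcones and endotrivial modules]{Curves in nullcones and endotrivial modules}
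\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\fg,[p])$ be a supersolvable restricted Lie algebra over a field of characteristic $p\ge 3$. We give a short proof of the
theorem of Chang and Farnsteiner that each endotrivial $(\fg,[p])$-module is, up to a projective summand, a Heller shift of a
one-dimensional module. The field need not be perfect. The geometric part of the proof consists of one explicit rational curve,
which also yields their connectedness theorem for the variety of two-dimensional elementary abelian subalgebras.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\KK$ be a field of characteristic $p\ge 3$. All Lie algebras and modules in this note have finite dimension. For a restricted
Lie algebra $(\fg,[p])$ over $\KK$, we write $U_0(\fg)$ for its restricted enveloping algebra, $C(\fg)$ for its center and
\[ V(\fg) := \{x \in \fg \ ; \ x^{[p]}=0\} \]
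for its nullcone. A $U_0(\fg)$-module $M$ is \emph{endotrivial} if $M\otimes_\KK M^\ast$ and the trivial module $\KK$ agree up to
projective summands. Our purpose is to give simpler proofs of the two main results of Chang and Farnsteiner \cite{CF22}.

The first concerns the subvariety $\EE(2,\fg)$ of the Grassmannian $\Gr_2(\fg)$ formed by the planes that are \emph{elementary
abelian}, that is, on which the bracket and the $p$-map vanish. We call $\fg$ \emph{unipotent} if some iterate of its $p$-map is
zero. The empty space counts as connected.

\begin{thmA}
If $\KK$ is algebraically closed, then $\EE(2,\fu)$ is connected for every unipotent restricted Lie algebra $(\fu,[p])$.
\end{thmA}

The second is the classification of endotrivial modules when $\fg$ is \emph{supersolvable}, meaning that $[\fg,\fg]$ is nilpotent.
Let $X(\fg)$ be the group of linear forms $\lambda$ on $\fg$ that vanish on $[\fg,\fg]$ and satisfy
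$\lambda(x^{[p]})=\lambda(x)^p$. These characters parametrize the one-dimensional $U_0(\fg)$-modules $\KK_\lambda$. The $n$-th
Heller shift is denoted $\Omega^n$.

\begin{thmB}
Let $\KK$ be any field of characteristic $p\ge 3$, and let $(\fg,[p])$ be supersolvable. Every endotrivial $U_0(\fg)$-module is
isomorphic to $\Omega^n(\KK_\lambda)\oplus({\rm proj.})$ for some $n \in \ZZ$ and $\lambda \in X(\fg)$.
\end{thmB}

In \cite{CF22}, Theorem B is stated for perfect fields. Benson and Carlson \cite{BC20} had earlier settled the unipotent case for
$p\ge 5$, and had shown by example that their method breaks down for $p=3$.

Besides textbook material on restricted Lie algebras \cite{SF} and self-injective algebras \cite{ARS95}, we use two classical
theorems, on which the earlier proofs also rest. In both, $\KK$ is algebraically closed.
\begin{enumerate}
\item[(P)] (Friedlander--Parshall \cite{FP86}.) \emph{A $U_0(\fg)$-module is projective if and only if it is free over
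$U_0(\KK x)$ for all $x \in V(\fg)\smallsetminus\{0\}$.} In particular, $U_0(\fg)$ is semisimple when $V(\fg)=\{0\}$.
\item[(D)] (Dade \cite{Da78}; see \cite[(3.3)]{CN11} for the transfer from groups.) \emph{If $\fe$ is an elementary abelian
restricted Lie algebra of dimension $1$ or $2$, then every endotrivial $U_0(\fe)$-module has the form
$\Omega^n(\KK)\oplus({\rm proj.})$ for some $n \in \ZZ$.}
\end{enumerate}

The main simplification is in Section \ref{S:Curves}. Chang and Farnsteiner obtain Theorem A from a minimal counterexample, whose
nullcone has to be computed case by case when $p=3$. We instead use a maximal cyclic $p$-ideal to write down a rational curve in
$V(\fu)$ that joins an arbitrary point to a fixed one. The formula is the same for all odd $p$. In Sections \ref{S:Unip} and
\ref{S:Super}, the work is done by the observation that a module has no nonzero projective summand precisely when the socle of the
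algebra annihilates it. Together with a twist by the trace, this takes the place of the degree functions, generic kernels, block
theory and Galois descent of \cite{CF22}.

Several of the ideas have earlier sources. The choice of a maximal cyclic ideal imitates a familiar argument for $p$-groups of odd
order. Our curves substitute for the lines provided by \cite{BC20}, where the maximal linear subspaces of $V(\fu)$ are shown to
share a plane for non-cyclic $\fu$ and $p\ge 5$. Cube roots in a cyclic ideal already occur in the case analysis of
\cite[\S 1]{CF22}, and our last step towards Theorem A is taken from \cite[(1.1)]{CF22}. The rank argument in Lemma \ref{Unip2} and
the use of $z^{p-1}N$ in Proposition \ref{Unip3} are shortened versions of arguments of Carlson and Nakano
\cite[(4.4),(4.6)]{CN11}, who impose connectedness and further conditions as hypotheses; see also \cite[\S 4]{BC20} and, for
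$p$-groups, \cite{CT05}. Factoring out the central torus follows \cite[\S 3]{CF22}. All of these steps are proved in full below.

\section{Rational curves in $V(\fu)$} \label{S:Curves}
In this section, $\KK$ is algebraically closed and $\fu\ne(0)$ is unipotent. By Engel's Theorem $C(\fu)\ne(0)$, and hence
$V(C(\fu))\ne\{0\}$. Jacobson's formula \cite[\S 2.1]{SF} reads
\[ (\alpha x+\beta y)^{[p]} = \alpha^px^{[p]}+\beta^py^{[p]}+\sum_{i=1}^{p-1}\alpha^i\beta^{p-i}s_i(x,y)
\qquad (x,y \in \fu,\ \alpha,\beta \in \KK), \]
where $is_i(x,y)$ is the coefficient of $T^{i-1}$ in $(\ad(Tx+y))^{p-2}([y,x])$. Since $p\ge 3$, every ideal $\fa$ of $\fu$
satisfies
\begin{equation} \label{Jac}
[x,y] \in \fa \ \ \Longrightarrow \ \ s_i(x,y) \in [\fu,\fa] \qquad (1\le i\le p-1).
\end{equation}
A $p$-subalgebra is \emph{cyclic} if it equals $(\KK c)_p:=\sum_{j\ge 0}\KK c^{[p]^j}$ for some element $c$.

\begin{Lemma} \label{Curve1}
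Let $\fc\ne(0)$ be a cyclic $p$-ideal of $\fu$, and put $\fd:=\{a^{[p]} \ ; \ a \in \fc\}$.
\begin{enumerate}
\item $\fd$ is a hyperplane of $\fc$, and $\fc=(\KK a)_p$ for all $a \in \fc\smallsetminus\fd$.
\item $[\fu,\fc]\subseteq\fd\subseteq C(\fu)$, and $V(\fc)$ is a line contained in $C(\fu)$.
\item $(x-a)^{[p]}=x^{[p]}-a^{[p]}$ for all $x \in \fu$ and $a \in \fc$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The algebra $\fc$ is abelian, so its $p$-map is semilinear. It has a basis $c,c^{[p]},\ldots,c^{[p]^r}$ with
$c^{[p]^{r+1}}=0$. Thus $\fd$ is the span of the basis vectors other than $c$, and $V(\fc)=\KK c^{[p]^r}$. If
$a \in \fc\smallsetminus\fd$, then $a,a^{[p]},\ldots,a^{[p]^r}$ arise from this basis by an invertible triangular matrix.

(2) As $\fc$ is an abelian ideal, $(\ad a)^2=0$ for $a \in \fc$. Hence $\fd$ is central. The elements of $\fu$ act nilpotently,
thus trivially, on the line $\fc/\fd$. Finally, $c^{[p]^r} \in \fd$ if $r\ge 1$, while $[\fu,c]\subseteq\fd=(0)$ if $r=0$.

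(3) By (2), we may apply \eqref{Jac} with the central ideal $\fa=\fd$.
\end{proof}

\begin{Proposition} \label{Curve2}
There is $z \in V(C(\fu))\smallsetminus\{0\}$ such that $Y:=V(\fu)\smallsetminus\KK z$ is connected.
\end{Proposition}

\begin{proof}
Let $\fc$ be a cyclic $p$-ideal of maximal dimension. It is nonzero because $V(C(\fu))\ne\{0\}$. Define $\fd$ as in Lemma
\ref{Curve1} and let $z$ span the central line $V(\fc)$. If $\fc=\fu$, then $Y$ is empty.

Otherwise $V(C(\fu/\fc))\ne\{0\}$, so there is $w \notin \fc$ with $[\fu,w]\subseteq\fc$ and $w^{[p]} \in \fc$. If
$w^{[p]} \notin \fd$, then Lemma \ref{Curve1}(1) makes $\KK w\oplus\fc=(\KK w)_p$ a larger cyclic $p$-ideal. Hence
$w^{[p]}=a^{[p]}$ for some $a \in \fc$. By Lemma \ref{Curve1}(3), we may replace $w$ by $w-a$ and assume that $w \in Y$.

Let $x \in Y$. Since $[x,w] \in \fc$, \eqref{Jac} gives $s_i(x,w) \in [\fu,\fc]\subseteq\fd$. We choose $a_i \in \fc$ with
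$a_i^{[p]}=s_i(x,w)$ and define the morphism
\[ \gamma : \KK^2 \lra \fu \ \ ; \ \ (\alpha,\beta) \mapsto \alpha^px+\beta^pw-\sum_{i=1}^{p-1}\alpha^i\beta^{p-i}a_i. \]
Lemma \ref{Curve1}(3) and Jacobson's formula yield
\[ \gamma(\alpha,\beta)^{[p]} = (\alpha^px+\beta^pw)^{[p]}-\sum_{i=1}^{p-1}\alpha^{pi}\beta^{p(p-i)}s_i(x,w) = 0. \]
Therefore $\gamma^{-1}(Y)=\KK^2\smallsetminus\gamma^{-1}(\KK z)$ is open in $\KK^2$, and so is connected. Its image is a connected
subset of $Y$ containing $\gamma(1,0)=x$ and $\gamma(0,1)=w$. As $w$ does not depend on $x$, the space $Y$ is connected.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem A}]
We may assume $\fu\ne(0)$ and take $z$ and $Y$ as above. The map $Y \lra \EE(2,\fu) \ ; \ x \mapsto \KK x\oplus\KK z$ is a
morphism, being given in Pl\"ucker coordinates by $x\mapsto x\wedge z$. Its image $Z$ is thus connected, and it consists of all
$\fe \in \EE(2,\fu)$ containing $z$. If $\fe \in \EE(2,\fu)\smallsetminus Z$, then $\fe\oplus\KK z$ is elementary abelian. Hence
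$\Gr_2(\fe\oplus\KK z)$ is a connected subset of $\EE(2,\fu)$ that contains $\fe$ and meets $Z$.
\end{proof}

\section{Socles and endotrivial modules for unipotent algebras} \label{S:Unip}
For the moment, $\KK$ and $(\fg,[p])$ are arbitrary. We call a module \emph{projective-free} if it has no nonzero projective
summand. Every $U_0(\fg)$-module decomposes as $M\cong\Omega^0(M)\oplus({\rm proj.})$ with $\Omega^0(M)$ projective-free, and we
write $M\sim N$ if $\Omega^0(M)\cong\Omega^0(N)$. Since $U_0(\fg)$ is self-injective, all $\Omega^n(M)$ are projective-free and
$\Omega^m(\Omega^n(M))\cong\Omega^{m+n}(M)$, cf.\ \cite[\S IV.3]{ARS95}.

Restriction $M\mapsto M|_\fh$ to a $p$-subalgebra, extension of scalars $M\mapsto M_K$, and tensoring with a module are exact
functors that preserve projectives. They therefore commute with $\Omega^n$ up to $\sim$. The first two also preserve
endotriviality.

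Let $A:=U_0(\fg)$, and let $\Soc(A)$ be the sum of its simple left ideals. We recall the standard fact that
\begin{equation} \label{Soc}
M \ \text{is projective-free} \ \ \Longleftrightarrow \ \ \Soc(A)M=(0).
\end{equation}
Indeed, write $A=\bigoplus_i Ae_i$ with primitive idempotents $e_i$. Each $Ae_i$ is injective and has a simple socle. If
$\Soc(A)m\ne(0)$, then $a\mapsto am$ is nonzero on the socle of some $Ae_i$, so it embeds $Ae_i$ into $M$ as a summand. Conversely,
$\Soc(A)e_i\ne(0)$, so $\Soc(A)$ annihilates none of the $Ae_i$.

If $\fg$ is unipotent, then $\KK$ is the only simple $A$-module, projective modules are free, and
$\Soc(A)=\{s \in A \ ; \ \fg s=(0)\}$.

\begin{Lemma} \label{Unip1}
Let $M$ be a projective-free $U_0(\fg)$-module. Then each of the following modules is projective-free:
\begin{enumerate}
\item the $U_0(\fg/\KK z)$-module $z^{p-1}M$, if $\fg$ is unipotent and $z \in V(C(\fg))\smallsetminus\{0\}$;
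\item the $U_0(\fu)$-module $M|_\fu$, if $\fu$ is a unipotent $p$-ideal with $U_0(\fg/\fu)$ semisimple;
\item the $U_0(\fg_K)$-module $M_K$, if $K$ is an extension field of $\KK$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We know that $\Soc(A)M=(0)$, and we verify the criterion \eqref{Soc} in each case.

(1) If $s \in A$ represents an element of the socle of $U_0(\fg/\KK z)=A/zA$, then $\fg s\subseteq zA$. Thus
$\fg sz^{p-1}=(0)$, so that $sz^{p-1} \in \Soc(A)$ and $s(z^{p-1}M)=(0)$.

(2) The left ideal $\{a \in A \ ; \ \fu a=(0)\}$ is a $U_0(\fg/\fu)$-module, hence semisimple. It contains $\Soc(U_0(\fu))$, whence
$\Soc(U_0(\fu))\subseteq\Soc(A)$.

(3) Let $J$ be the Jacobson radical of $A$. Then $J_K$ is a nilpotent ideal of $A_K=U_0(\fg_K)$, so that
$\Soc(A_K)\subseteq\{a \in A_K \ ; \ Ja=(0)\}=\Soc(A)_K$.
\end{proof}

For the rest of this section, $\KK$ is algebraically closed, $\fu\ne(0)$ is unipotent, and $z$ and $Y$ are as in Proposition
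\ref{Curve2}. For $x \in V(\fu)$, we consider the elementary abelian algebra $\fe_x:=\KK x+\KK z$.

\begin{Lemma} \label{Unip2}
Let $M$ be an endotrivial $U_0(\fu)$-module. There is $n \in \ZZ$ such that $\Omega^{-n}(M)|_{\fe_x}\sim\KK$ for all
$x \in V(\fu)$.
\end{Lemma}

\begin{proof}
If $Y=\emptyset$, this is (D) for $\KK z$. Otherwise it suffices to treat $x \in Y$, since we can then restrict further to
$\KK z$. By (D), the sets
\[ Y_n := \{x \in Y \ ; \ M|_{\fe_x}\sim\Omega^n(\KK)\} \qquad (n \in \ZZ) \]
cover $Y$. They are pairwise disjoint: over $U_0(\fe_x)\cong\KK[S,T]/(S^p,T^p)$, the K\"unneth formula shows that $\Omega^m(\KK)$
needs $m+1$ generators for $m\ge 0$, so $\Omega^m(\KK)\not\cong\KK$ for $m>0$. As $Y$ is connected, it remains to show that each
$Y_n$ is open.

Put $N:=\Omega^{-n}(M)$. For $x \in Y$, we have $N|_{\fe_x}\cong N_x\oplus U_0(\fe_x)^{r(x)}$, where $N_x\ne(0)$ is a Heller shift
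of $\KK$. Hence
\[ x \in Y_n \ \ \Longleftrightarrow \ \ \dim_\KK N_x\le 1 \ \ \Longleftrightarrow \ \ p^2r(x)\ge\dim_\KK N-1. \]
The element $x^{p-1}z^{p-1}$ spans the socle of $U_0(\fe_x)$. It acts with rank $1$ on $U_0(\fe_x)$ and annihilates $N_x$ by
\eqref{Soc}. Thus $r(x)$ is the rank of $x^{p-1}z^{p-1}$ on $N$. This operator depends polynomially on $x$, so a lower bound on its
rank is an open condition.
\end{proof}

\begin{Proposition} \label{Unip3}
Let $M$ be an endotrivial $U_0(\fu)$-module. Then $\Omega^{-n}(M)\cong\KK$ for some $n \in \ZZ$.
\end{Proposition}

\begin{proof}
Take $n$ from Lemma \ref{Unip2}, and put $N:=\Omega^{-n}(M)$ and $L:=z^{p-1}N$. Since $N|_{\KK z}\sim\KK$, the operator $z$ has one
Jordan block of size $1$ on $N$, and its other blocks have size $p$. We thus have to prove $L=(0)$. By Lemma \ref{Unip1}(1), it is
enough to show that $L$ is projective over $U_0(\fu/\KK z)$, for which we use (P).

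Let $x \in \fu$ represent a nonzero element of $V(\fu/\KK z)$. Then $\fa:=\KK x\oplus\KK z$ is an abelian $p$-subalgebra, and we
claim that $N|_\fa\sim\KK$. If $x^{[p]}=0$, this holds by the choice of $n$. Otherwise $x^p$ is a nonzero scalar multiple of $z$,
and $U_0(\fa)\cong\KK[T]/(T^{p^2})$ is generated by $x$. A Jordan block of $x$ of size $j$ splits into $\min\{j,p\}$ Jordan blocks
of $x^p$, whose sizes differ by at most $1$. On $N$, the only sizes available for $x^p$ are $p\ge 3$ and a single $1$. Hence $x$
has one block of size $1$, and all its other blocks have size $p^2$. This proves the claim.

Writing $N|_\fa\cong\KK\oplus U_0(\fa)^r$, we obtain $L|_{\fa/\KK z}\cong(z^{p-1}U_0(\fa))^r\cong U_0(\fa/\KK z)^r$. By (P), the
module $L$ is projective.
\end{proof}

\section{Passage to supersolvable restricted Lie algebras} \label{S:Super}
We only need the following standard piece of structure theory.

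\begin{Lemma} \label{Super1}
Let $\KK$ be algebraically closed and $(\fg,[p])$ be supersolvable. There are $p$-ideals $\ft\subseteq\fn$ of $\fg$ such that $\ft$
is central, $\fn/\ft$ is unipotent, $V(\ft)=\{0\}$ and $V(\fg/\fn)=\{0\}$.
\end{Lemma}

\begin{proof}
Let $\fn$ be maximal among the nilpotent ideals containing $[\fg,\fg]$. It acts trivially on the factors of the chain of ideals
$\fg\supseteq\fn\supseteq[\fn,\fn]\supseteq[\fn,[\fn,\fn]]\supseteq\cdots\supseteq(0)$, so its elements act nilpotently on $\fg$.
Conversely, if $\ad x$ is nilpotent, then every element of the ideal $\fn+\KK x$ acts nilpotently on these factors. By Engel's
Theorem this ideal is nilpotent, whence $x \in \fn$. Thus $\fn=\{x \in \fg \ ; \ \ad x \ \text{is nilpotent}\}$. In particular,
$x \in \fn$ if and only if $x^{[p]} \in \fn$, so $\fn$ is a $p$-ideal with $V(\fg/\fn)=\{0\}$.

The $p$-map is a semilinear endomorphism of $C(\fg)\subseteq\fn$, and the images of its iterates stabilize at a subspace $\ft$. On
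$\ft$ the $p$-map is surjective, hence injective. For $x \in \fn$, the iterates $x^{[p]^j}$ eventually lie in $C(\fg)$, and
therefore eventually in $\ft$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem B}]
Let $M$ be endotrivial. It suffices to prove that
\[ (\ast) \qquad \dim_\KK\Omega^{-n}(M)\le 1 \ \ \text{for some} \ n \in \ZZ. \]
Indeed, if the dimension is $1$, then $\Omega^{-n}(M)\cong\KK_\lambda$ for some $\lambda \in X(\fg)$, and
$\Omega^0(M)\cong\Omega^n(\KK_\lambda)$. If it is $0$, then $M$ and $\KK\sim M\otimes_\KK M^\ast$ are projective, and the theorem
holds because $\Omega^1(\KK)=(0)$.

Let $K$ be an algebraic closure of $\KK$. Lemma \ref{Unip1}(3) gives $\Omega^{-n}(M)_K\cong\Omega^{-n}(M_K)$, so in proving
($\ast$) we may assume that $\KK$ is algebraically closed. We may also assume that $M$ is projective-free and, by (P), that
$V(\fg)\ne\{0\}$. The dimensions of projective modules are then divisible by $p$. Hence
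$M\otimes_\KK M^\ast\cong\KK\oplus({\rm proj.})$, and $d:=\dim_\KK M$ is prime to $p$. Let $\ft\subseteq\fn$ be as in Lemma
\ref{Super1}.

\smallskip
(1) \emph{Reduction to the case $\ft=(0)$.} The module $M$ is indecomposable. For if $M=M_1\oplus M_2$, then one of the
$M_i\otimes_\KK M^\ast$ is projective by the Krull--Schmidt Theorem. So is the summand $M_i$ of
$M_i\otimes_\KK M^\ast\otimes_\KK M$, whence $M_i=(0)$.

By (P), the central subalgebra $U_0(\ft)$ of $U_0(\fg)$ is semisimple. It is thus spanned by central idempotents, and it acts on
$M$ by scalars. Writing $x_M$ for the action of $x \in \fg$ on $M$, we put
\[ \mu(x) := d^{-1}\tr(x_M). \]
Commutators have trace zero, $\tr(x_M^p)=\tr(x_M)^p$, and $d^p=d$ in $\KK$. Hence $\mu \in X(\fg)$, and each $t \in \ft$ acts on
$M$ by $\mu(t)$. Tensoring with $\KK_{-\mu}$ affects neither endotriviality nor the dimensions of Heller shifts, so we may assume
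that $\ft M=(0)$.

The ideal $\ft U_0(\fg)$ is generated by a central idempotent, so $U_0(\fg/\ft)$ is a direct factor of the algebra $U_0(\fg)$. For
modules annihilated by $\ft$, projectivity and Heller shifts are therefore the same over both algebras. We may thus replace $\fg$
and $\fn$ by $\fg/\ft$ and $\fn/\ft$.

\smallskip
(2) \emph{The case $\ft=(0)$.} Now $\fn$ is unipotent, and $U_0(\fg/\fn)$ is semisimple by (P). If $\fn=(0)$, then $M$ is
projective and ($\ast$) is clear. Otherwise Proposition \ref{Unip3} provides $n$ with $\Omega^{-n}(M)|_\fn\sim\KK$. By Lemma
\ref{Unip1}(2), this restriction is projective-free. It is therefore one-dimensional, which proves ($\ast$).
\end{proof}

\begin{Remark}
The hypothesis $p\ge 3$ is used in \eqref{Jac} and in the comparison of Jordan blocks in Proposition \ref{Unip3}. It cannot be
dropped from either theorem, see \cite{BC20} and the introduction of \cite{CF22}.
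\end{Remark}

\end{document}
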